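\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\definecolor{gB}{RGB}{0,130,60}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pUMc}{\chi_{\mathrm{pUMc}}}
\newcommand{\pUMo}{\chi_{\mathrm{pUMo}}}
\newcommand{\iUMc}{\chi_{\mathrm{iUMc}}}
\newcommand{\iUMo}{\chi_{\mathrm{iUMo}}}
\begin{document}

\begin{center}
{\Large\bfseries Unique-maximum colourings of planar graphs:\\[0.1cm]
a short proof for closed neighbourhoods}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a unique-maximum colouring with respect to closed neighbourhoods, the largest
colour in each closed neighbourhood is used there only once. Sedlar and
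\v{S}krekovski recently showed that planar graphs need exactly four colours in
the worst case, and exactly seven if the colouring is to be proper. We give a
short proof of this theorem. Both lower bounds come from one graph and one
pigeonhole step, which is applied twice and replaces the earlier gadget
analysis. Both upper bounds come from a single lemma, a condensed form of the
construction of Abel et al. The only colouring result quoted in the proof is the
Four Colour Theorem, which is used, as before, for the upper bound seven.
\end{abstract}

\section{Introduction}

Unique-maximum colourings strengthen the conflict-free colourings of Even,
Lotker, Ron and Smorodinsky \cite{Even}, whose neighbourhood versions are treated
in \cite{Abel,PachTardos}. Colour the vertices of a finite simple graph $G$ with
positive integers. This is an \emph{iUMc-colouring} if each closed neighbourhood
$N[v]$ has only one vertex of its largest colour, and a \emph{pUMc-colouring} if,
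in addition, adjacent vertices have different colours. The least $m$ for which
the colours $1,\ldots,m$ suffice is $\iUMc(G)$ and $\pUMc(G)$, respectively. When
$G$ has no isolated vertices, the open neighbourhoods $N(v)$ lead in the same way
to iUMo- and pUMo-colourings, and to $\iUMo(G)$ and $\pUMo(G)$.

Writing $\mathcal{P}$ in place of $G$ means taking the maximum over all planar
graphs for which the invariant is defined. The \emph{join} $A\vee B$ consists of
disjoint copies of $A$ and $B$ together with every edge between them; in
particular, $K_{0}\vee B=B$. The path on four vertices is $P_{4}$.

Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS} obtained the bounds
\[
4\leq\iUMc(\mathcal{P})\leq6\quad\text{and}\quad6\leq\pUMc(\mathcal{P})\leq8,
\]
and conjectured that both lower bounds are the true values. Sedlar and
\v{S}krekovski \cite{SS} confirmed the first conjecture and refuted the second.

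\begin{theorem}[\cite{SS}]
\label{Tm_main}$\iUMc(\mathcal{P})=4$ and $\pUMc(\mathcal{P})=7$.
\end{theorem}

This note gives a simpler proof of Theorem \ref{Tm_main}. The main change is in
the lower bounds. In \cite{SS}, the bound $4$ is quoted from \cite{FLRS}, and the
bound $7$ is obtained by attaching to $K_{4}$ copies of an outerplanar graph of
\cite{FLRS}, a triangle with three interlocking fans. The argument there
determines the position of the colour $5$ on a fan, deduces a restriction on the
next vertex of the triangle, and propagates it around the triangle. We keep the
$K_{4}$ and the triangles, but give each vertex of a triangle two separate copies
of $P_{4}$. All of that analysis then becomes unnecessary: we twice pass to a
copy which misses the current top colour, and arrive at a $2$-coloured $P_{4}$.
The same two steps in the same graph give the bound $4$ (Theorem
\ref{Tm_lower}). Joining each vertex of a clique to two copies of a smaller graph
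is a device of Abel et al.\ \cite[Section 3.1]{Abel} for conflict-free
colourings. The proof of $\iUMc(\mathcal{P})\geq4$ in \cite{FLRS} similarly passes
to one half of a fan, and our use of vertices of degree $2$ is adapted from that
proof.

For the upper bounds we claim no new idea. As in \cite{SS}, they rest on the
distance-three construction of \cite{Abel}, which was put in terms of selectors
by Jim\'enez, Lintzmayer and Sambinelli \cite{JLS}. We shorten the argument to
one lemma by making an extremal choice and by keeping the contracted vertices in
the induction hypothesis. No separate treatment of outerplanar graphs is then
needed.

\section{Unique-maximum selectors}

It is convenient to encode the selectors of \cite{SS} as functions which vanish
on the unselected vertices.

\begin{definition}
A \emph{UM-selector of width} $k$ in $G$ is a function
$\varphi:V(G)\rightarrow\{0,1,\ldots,k\}$ such that the vertices with positive
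values are pairwise non-adjacent, and the maximum of $\varphi$ on each closed
neighbourhood is positive and attained only once.
\end{definition}

\begin{lemma}
\label{Lemma_selector}Let $k\in\{1,2,3\}$. If $K_{3-k}\vee G$ is planar, then $G$
has a UM-selector of width~$k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Components can be treated separately, so let $G$ be
non-empty and connected.

Let $k=1$. A cycle in $G$ would give a $K_{5}$-minor in $K_{2}\vee G$, and a vertex
with three neighbours in $G$ would give a $K_{3,3}$. So $G$ is a path
$v_{1}\cdots v_{n}$. Put $\varphi=1$ on $v_{2},v_{5},v_{8},\ldots$ if $3$ divides
$n$, and on $v_{1},v_{4},v_{7},\ldots$ otherwise, and put $\varphi=0$ elsewhere.
Each closed neighbourhood then contains exactly one vertex of value $1$.

Let $k\geq2$. Choose a largest set $D\subseteq V(G)$ such that the sets $N[d]$,
$d\in D$, are pairwise disjoint and their union $X$ induces a connected subgraph;
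any single vertex has these properties. No vertex $w$ is at distance exactly $2$
from $X$, for then $N[w]$ would be disjoint from $X$ and joined to it by an edge,
and $w$ could be added to $D$. As $G$ is connected, every vertex outside $X$
therefore has a neighbour in $X$. Hence contracting $X$ turns $K_{3-k}\vee G$ into
$K_{4-k}\vee(G-X)$, which is thus planar.

By induction, $G-X$ has a UM-selector of width $k-1$. Extend it by the value $k$
on $D$ and the value $0$ on $X\setminus D$. All neighbours of vertices of $D$ have
value $0$, so the positive vertices remain pairwise non-adjacent. If $v\in X$,
then $N[v]$ has exactly one vertex of value $k$. If $v\notin X$, then $N[v]$
misses $D$, so it has gained only vertices of value $0$.
\end{proof}

\begin{theorem}
\label{Tm_upper}If $G$ is planar, then $\iUMc(G)\leq4$ and $\pUMc(G)\leq7$.
\end{theorem}

\begin{proof}
Take a UM-selector $\varphi$ of width $3$ from Lemma \ref{Lemma_selector}. Then
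$1+\varphi$ is an iUMc-colouring with colours $1,\ldots,4$. For the second bound,
colour $G$ properly with $1,\ldots,4$ by the Four Colour Theorem
\cite{AppelHaken,AppelHakenKoch}, and recolour each vertex $v$ with $\varphi(v)>0$
by $4+\varphi(v)$. No two recoloured vertices are adjacent, so the colouring stays
proper. In each closed neighbourhood, the largest colour occurs only at the
vertex where $\varphi$ is largest.
\end{proof}

\section{\texorpdfstring{A planar graph with $\pUMc=7$ and $\iUMc=4$}{A planar graph with chi\_pUMc=7 and chi\_iUMc=4}}

To \emph{attach} a graph $A$ at a vertex $v$ is to add a new copy of $A$ and join
all its vertices to $v$. We define two graphs, shown in Figure \ref{Fig_G}.

\begin{itemize}
\item The graph $F$ is a triangle with two copies of $P_{4}$ attached at each of
its three vertices. These three vertices are the \emph{hubs} of $F$.
\item The graph $H$ is a $K_{4}$, called the \emph{core}, with two copies of $F$
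attached at each of its four vertices. In addition, for each edge $uv$ of the
core, $H$ has a vertex $e_{uv}$ adjacent only to $u$ and $v$.
\end{itemize}

The blocks of $F$ are a triangle and six fans $K_{1}\vee P_{4}$, so $F$ is
outerplanar and $K_{1}\vee F$ is planar. The blocks of $H$ are eight copies of
$K_{1}\vee F$ and one $K_{4}$ with a path of length two alongside each edge. Hence
$H$ is planar.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\draw[very thick] (90:0.7)--(210:0.7)--(330:0.7)--cycle;
\foreach \a in {90,210,330}{
  \begin{scope}[shift={(\a:0.7)},rotate=\a]
  \draw (-77:1.1)--(-57:1.1)--(-37:1.1)--(-17:1.1);
  \draw (17:1.1)--(37:1.1)--(57:1.1)--(77:1.1);
  \foreach \t in {-77,-57,-37,-17,17,37,57,77}{
    \draw (0,0)--(\t:1.1);
    \draw[fill=white] (\t:1.1) circle (0.055);}
  \fill (0,0) circle (0.08);
  \end{scope}}
\node at (0,-2.0) {a)};
\end{tikzpicture}
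\qquad
\begin{tikzpicture}[scale=1.45,
  cp/.style={circle,draw=gB,fill=gB!15,inner sep=1pt,font=\scriptsize}]
\draw[thick] (90:1.5)--(210:1.5)--(330:1.5)--cycle;
\foreach \t in {45,165}{
  \draw[gB,line width=2pt] (0,0)--(\t:0.5);
  \node[cp] at (\t:0.5) {$F$};}
\foreach \a in {90,210,330}{
  \begin{scope}[rotate=\a]
  \draw[thick] (0,0)--(0:1.5);
  \draw (0,0)--(18:0.7)--(0:1.5)--(60:1.1)--(120:1.5);
  \draw[fill=white] (18:0.7) circle (0.05);
  \draw[fill=white] (60:1.1) circle (0.05);
  \begin{scope}[shift={(0:1.5)}]
  \foreach \t in {-40,40}{
    \draw[gB,line width=2pt] (0,0)--(\t:0.55);
    \node[cp] at (\t:0.55) {$F$};}
  \fill (0,0) circle (0.07);
  \end{scope}
  \end{scope}}
\fill (0,0) circle (0.07);
\node at (0,-1.75) {b)};
\end{tikzpicture}
\caption{a) The graph $F$, with its hubs in black. b) The graph $H$, with its core
in black. A heavy green line stands for all edges from a core vertex to a copy of
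$F$.}
\label{Fig_G}
\end{figure}

\begin{theorem}
\label{Tm_lower}The planar graph $H$ satisfies $\pUMc(H)\geq7$ and $\iUMc(H)\geq4$.
\end{theorem}

\begin{proof}
Let $v$ be a core vertex or a hub. The following holds in every iUMc-colouring of
$H$, proper or not, because the largest colour on $N[v]$ occurs only once.

\begin{itemize}
\item[$(\ast)$] If all colours on $N[v]$ are at most $m$, then one of the two
copies attached at $v$ has only colours at most $m-1$.
\end{itemize}

\noindent\emph{The proper case.} Suppose that $H$ has a pUMc-colouring with colours
$1,\ldots,6$. The core has four different colours, so some core vertex $b$ has
colour at most $3$. By $(\ast)$, some copy of $F$ at $b$ has only colours at most
$5$. Its hubs have three different colours, so some hub $h$ has colour at most
$3$. Apart from $b$, all of $N[h]$ lies in this copy. By $(\ast)$ again, some copy
$P$ of $P_{4}$ at $h$ has only colours at most $4$.

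The vertices $b$ and $h$ take two of the colours $1,2,3$, and they are adjacent to
all of $P$. So $P$ alternates between $4$ and the remaining one of these colours.
One of the two inner vertices of $P$ therefore has two neighbours of colour $4$.
Its closed neighbourhood lies in $V(P)\cup\{b,h\}$ and so has no larger colour, a
contradiction.

\smallskip\noindent\emph{The improper case.} Suppose that $H$ has an iUMc-colouring
with colours $1,2,3$. Some core vertex $b$ has colour $1$. Otherwise, since the
core contains at most one $3$, three core vertices $u,v,w$ have colour $2$; this
forces the colour $3$ on both $e_{uv}$ and $e_{uw}$, which lie in $N[u]$.

By $(\ast)$, some copy of $F$ at $b$ has only colours $1$ and $2$. Its hubs are
pairwise adjacent and have no neighbour of colour $3$, so at most one of them has
colour $2$. Let $h$ be one of colour $1$. By $(\ast)$ again, some copy $P$ of
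$P_{4}$ at $h$ has only the colour $1$. Now every vertex of $P$ has a monochromatic
closed neighbourhood, a contradiction.
\end{proof}

Theorems \ref{Tm_upper} and \ref{Tm_lower} together prove Theorem \ref{Tm_main}.

\section{\texorpdfstring{Bounds for $\pUMo$}{Bounds for chi\_pUMo}}

For completeness, we check that Lemma \ref{Lemma_selector} and Theorem
\ref{Tm_lower} also yield the general bounds proved in \cite{SS} for open
neighbourhoods. The deduction is the one in \cite{SS}. It uses the facial closure
of \cite{FLRS} and the following result.

\begin{theorem}[Wendland \cite{Wendland}]
\label{Tm_Wendland}The vertices of a loopless plane multigraph can be properly
coloured with $1,\ldots,5$ so that each face is incident with only one vertex of
its largest colour.
\end{theorem}

Wendland's proof relies on a lemma of Fabrici and G\"oring; see
\cite[Section 5]{SS} for a gap in the proof of that lemma and for a replacement.
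Our proof of Theorem \ref{Tm_main} does not depend on either.

\begin{corollary}[\cite{SS}]
$7\leq\pUMo(\mathcal{P})\leq8$ and $\iUMo(\mathcal{P})\leq8$.
\end{corollary}

\begin{proof}
In a proper colouring the colour of $v$ is absent from $N(v)$, so a unique maximum
on $N(v)$ gives one on $N[v]$. Thus $\pUMo(H)\geq\pUMc(H)\geq7$.

Now let $G$ be a plane graph without isolated vertices, let $\varphi$ be a
UM-selector of width $3$, and let $S=\{v:\varphi(v)>0\}$. For each $s\in S$ of degree
at least $2$, draw a new cycle through the neighbours of $s$ in their cyclic
order, closely following the edges at $s$; for degree $2$ this is a pair of
parallel edges. As $S$ is independent, no crossings arise. Deleting $S$ leaves a
loopless plane multigraph containing $G-S$, in which each such $N(s)$ is the
vertex set of a face. Colour it by Theorem \ref{Tm_Wendland}, and give each
$s\in S$ the colour $5+\varphi(s)$. This colouring of $G$ is proper and uses colours
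at most $8$. For $v\notin S$, the maximum on $N(v)$ is unique because $\varphi$ is a
UM-selector. For $v\in S$, it is unique because $N(v)$ is a single vertex or the
vertex set of a face. Hence $\iUMo(G)\leq\pUMo(G)\leq8$.
\end{proof}

\section{Concluding remarks}

The shorter argument costs some vertices: $H$ has $4+6+8\cdot27=226$ of them,
against $151$ for the example in \cite{SS}. The six vertices $e_{uv}$ are used only
in the improper case, so $220$ suffice for $\pUMc=7$.

The bound $\iUMo(G)\leq6$ of \cite{SS} for planar graphs without vertices of degree
$0$ or $2$ is a separate result, which is not reproved here. Finally, the Four
Colour Theorem enters the proof of Theorem \ref{Tm_main} at one point only, and
the Five Colour Theorem in its place gives $\pUMc(\mathcal{P})\leq8$. We do not know
a proof of the bound $7$ which avoids the Four Colour Theorem.

\end{document}
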